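# Turaev's self-intersection map is a divergence: a term-by-term proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taniguchi proved that the framed self-intersection map $\mu^{\mathsf{fr}}$ on the fundamental groupoid of a surface is minus the triple divergence of the intersection double bracket $\kappa$. We give a short direct proof. Draw a path along a ribbon graph, keeping to the right of each edge and passing closer to the edge each time. The terms of the divergence then add up to the self-intersections of the path and its rotation number. The argument needs no product formulas and no tables of values. It applies to every embedded generating system and every framing.

## 1. Introduction

**Known results.** The self-intersection map goes back to Turaev [Tu1]. The double bracket $\kappa$ is due to Massuyeau–Turaev [MT] and Kawazumi–Kuno [KK]. For one base point, Alekseev, Kawazumi, Kuno and Naef expressed $\mu^{\mathsf{fr}}$ through $\kappa$ and a non-commutative divergence [AKKN, §5]. Taniguchi defined the triple divergence of a connection and proved the groupoid version
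$$-\phi_{\kappa,\nabla_{\mathcal C}}=\mu^{\mathsf{fr}}$$
for the standard generating system $\mathcal C$ and a particular framing [T, Theorem 5.10].

Both proofs show that the two sides obey the same product formula and then compare them on generators. In [T] this requires:

- a product formula for the triple divergence, and another for $\mu^{\mathsf{fr}}$;
- sixteen families of values of $\kappa$ and four of $\mu^{\mathsf{fr}}$;
- sixteen families of Lie derivatives, many with subcases.

**What is new.** Our proof uses none of these. We expand the divergence once, for an arbitrary path, and identify its terms with crossings of a suitable drawing of that path. The same argument proves a more general statement: it allows any embedded generating system and any finite set of boundary base points, and it gives the exact error term for any framing. In particular, it explains the choice of framing in [T].

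The only fact about $\kappa$ and $\mu^{\mathsf{fr}}$ that we use is the one presupposed by the statement: their defining formulas do not depend on the representative paths ([KK, §3], [AKKN, §2]).

**Borrowed ideas.** Graphs with ordered half-edges are used as in Fock–Rosly [FR]. They are combined with rotation numbers and self-intersections in [ANPS]. Counting crossings with "gates" is Turaev's method [Tu2]. Kawazumi has lectured on a double version of gate derivatives, joint with Alekseev, Kuno and Naef, and on a resulting topological proof of the divergence formula for the Turaev cobracket [K]. Formula (8) below is a gate derivative of this kind. I know [K] only from its announcement, so my comparison is with the written proofs in [AKKN] and [T].

## 2. Definitions and statement

Let $\mathbb K$ be a field of characteristic zero and $\Sigma$ a compact connected oriented surface. Fix a finite non-empty family of disjoint, positively oriented arcs $\nu_v\subset\partial\Sigma$, with $\nu_v$ running from $\bullet_v$ to $*_v$. Let $\mathscr G$ be the fundamental groupoid based at these arcs, each regarded as one point. Paths are composed from left to right.

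Put $A=\mathbb K\mathscr G$ and $|A|=A/[A,A]$. Since $\Sigma$ is connected, all constant loops have the same class $\mathbf 1\in|A|$. For a path $a\colon[0,1]\to\Sigma$, write $a_{pq}$ for its part from $p$ to $q$.

Fix a framing $\mathsf{fr}$ that is positively parallel to each $\nu_v$ near that arc. Immersed paths are normal to $\partial\Sigma$ at their ends, so their rotation numbers $\operatorname{rot}$ lie in $\frac12+\mathbb Z$.

### The loop operations

For a path $a$ based at the points $\bullet$ and a path $b$ based at the points $*$, in general position,
$$\kappa(a,b)=\sum_{p\in a\cap b}\operatorname{sign}(\dot a_p,\dot b_p)\;b_{0p}a_{p1}\otimes a_{0p}b_{p1}.\tag{1}$$

For a generic immersed path $a$ from a point $\bullet$ to a point $*$,
$$\mu_r(a)=\sum_{\substack{p<q\\ a(p)=a(q)}}\operatorname{sign}(\dot a_p,\dot a_q)\;|a_{pq}|\otimes a_{0p}a_{q1}\;+\;\bigl(\operatorname{rot}(a)+\tfrac12\bigr)\,\mathbf 1\otimes a.\tag{2}$$
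In [T] the last term is replaced by the instruction to insert monogons until $\operatorname{rot}(a)=-\frac12$. This is equivalent, because a monogon that changes $\operatorname{rot}$ by $\mp1$ adds $\pm\mathbf 1\otimes a$ to the sum.

The map $\mu_l$ is defined from a path from $*$ to $\bullet$ with rotation number $\frac12$, using the same sum with the opposite sign and the tensor factors exchanged. Reversing a path negates its rotation number and the signs of its self-intersections. So this definition says that
$$\mu_l(a)=\iota\,\mu_r(a^{-1}),\qquad\text{where }\ \iota(|u|\otimes w)=w^{-1}\otimes|u^{-1}|\quad(u,w\in\mathscr G).\tag{3}$$
Finally, $\mu^{\mathsf{fr}}=\mu_r+\mu_l$ takes values in $(|A|\otimes A)\oplus(A\otimes|A|)$.

### The divergence

Let $\mathcal C$ be a free generating system of $\mathscr G$. A *letter* is an element of $\mathcal C\sqcup\mathcal C^{-1}$. Let $d\colon A\to\Omega$ be the universal derivation that kills the identities $1_v$, and put $\theta_x=(dx)x^{-1}$ for each letter $x$. Then
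$$dx=\theta_x\,x,\qquad d(x^{-1})=-x^{-1}\theta_x,\qquad \theta_{x^{-1}}=-x^{-1}\theta_x\,x.\tag{4}$$
A derivation can be prescribed freely on $\mathcal C$. Hence $\Omega=\bigoplus_{c\in\mathcal C}A\theta_cA$, and $A\theta_xA=A\theta_{x^{-1}}A\cong A1_v\otimes1_vA$ if $x$ starts at $v$.

We multiply tensors on the outside and put $d(u\otimes w)=du\otimes w+u\otimes dw$. A double derivation $\Theta\colon A\to A\otimes A$ has a Lie derivative $L_\Theta\colon\Omega\to(\Omega\otimes A)\oplus(A\otimes\Omega)$, given by the Leibniz rule
$$L_\Theta(u\,db\,w)=\Theta(u)\,db\,w+u\,d(\Theta(b))\,w+u\,db\,\Theta(w).$$

Let $\nabla_{\mathcal C}$ be the connection with $\nabla_{\mathcal C}\theta_c=0$ for all $c\in\mathcal C$. By definition [T, §3],
$$\phi_{\kappa,\nabla_{\mathcal C}}(a)=\operatorname{Tr}(i_{\Theta^{\mathrm e}}\nabla_{\mathcal C}-L_\Theta),\qquad\Theta=\kappa(a,\cdot).$$
The trace is the sum of the diagonal coefficients with respect to the $\theta_c$, and the connection term vanishes on these. Written out, the definition is therefore
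$$T(a):=-\phi_{\kappa,\nabla_{\mathcal C}}(a)=\sum_{c\in\mathcal C}\operatorname{tr}_c\bigl(L_{\kappa(a,\cdot)}\theta_c\bigr).\tag{5}$$
Here, for a letter $x$ starting at $v$, the map $\operatorname{tr}_x$ kills the summands of $\Omega$ other than $A\theta_xA$, and
$$\operatorname{tr}_x(u\theta_xw\otimes b)=|u|\otimes bw,\qquad \operatorname{tr}_x(b\otimes u\theta_xw)=ub\otimes|w|$$
for $u\in A1_v$, $w\in1_vA$ and $b\in A$.

### Embedded generating systems

Call $\mathcal C$ *embedded* if its elements are represented by simple arcs that are based at the points $*_v$ and are disjoint except at their ends. A neighbourhood of these arcs and the $\nu_v$ consists of one small rectangle for each $v$ and one band for each $c$.

Draw each rectangle with the counterclockwise orientation and with $\nu_v$ inside its bottom side, so that $\bullet_v$ is to the left of $*_v$. The framing is horizontal on the rectangles. The bands are attached along disjoint intervals of the top sides.

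A letter $x$ starts at some $*_v$ and climbs a *ray* $r_x$, vertical at both ends, to the midpoint of an attaching interval. We call this interval the *gate* $g_x$. The letter then follows the core of the band and descends $r_{x^{-1}}$. All rays are oriented upwards.

We identify $x$ with the midpoint of $g_x$. We write $y<z$ if $y$ and $z$ lie on the same top side and $y$ is to the left of $z$. Put
$$N(z)=\#\{c\in\mathcal C: c<z\},\qquad \rho(c)=N(c^{-1})-N(c)-\tfrac12\quad(c\in\mathcal C).$$

**Theorem.** *Let $\mathcal C$ be embedded. Let $\chi\colon\mathscr G\to\mathbb Z$ be the homomorphism with $\chi(c)=\operatorname{rot}(c)-\rho(c)$, where $\operatorname{rot}(c)$ is the rotation number of the simple arc $c\in\mathcal C$. Then, for every $a\in\mathscr G$,*
$$\mu^{\mathsf{fr}}(a)=-\phi_{\kappa,\nabla_{\mathcal C}}(a)+\chi(a)\,(\mathbf 1\otimes a-a\otimes\mathbf 1).$$
*In particular, $\mu^{\mathsf{fr}}=-\phi_{\kappa,\nabla_{\mathcal C}}$ if and only if $\operatorname{rot}(c)=\rho(c)$ for all $c\in\mathcal C$.*

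**Corollary** (Taniguchi's theorem). *On $\Sigma_{g,n+1}$, with one base arc on each boundary component, take the standard system $\mathcal C=(\alpha_i,\beta_i,\gamma_j,\delta_j)$ and the framing of* [T, Figure 1]*, for which*
$$\operatorname{rot}(\alpha_i)=\operatorname{rot}(\gamma_j)=\tfrac12,\qquad \operatorname{rot}(\beta_i)=-\tfrac12,\qquad \operatorname{rot}(\delta_j)=2g+j-\tfrac12.$$
*Then $-\phi_{\kappa,\nabla_{\mathcal C}}=\mu^{\mathsf{fr}}$.*

*Proof.* The standard system is embedded. The arc $\delta_j$ runs from $*_j$ to $*_0$ inside the loop $\gamma_j$, and it is the only letter starting at $*_j$. From left to right, the letters at $*_0$ form the blocks
$$\alpha_i<\beta_i^{-1}<\alpha_i^{-1}<\beta_i\quad(i=1,\dots,g),\qquad\text{then}\qquad\gamma_j<\delta_j^{-1}<\gamma_j^{-1}\quad(j=1,\dots,n).$$
So $N(c^{-1})-N(c)$ equals $1,\,0,\,1,\,2g+j$ for $c=\alpha_i,\,\beta_i,\,\gamma_j,\,\delta_j$ respectively. Hence $\chi=0$. ∎

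## 3. Proof of the theorem

### Step 1. The divergence counts pairs of a ray crossing and a gate crossing

Let $a$ be a path in the union of the rectangles and bands, with its ends on the arcs $\nu_v\setminus\{*_v\}$. Assume that it runs through the bands parallel to the cores, without meeting them, and that it is transverse to the rays. Each subpath with ends in the rectangles defines an element of $\mathscr G$, because the rectangles are simply connected.

For a letter $x$, define two sets of signed times:

- $P_x$ is the set of times $p$ at which $a$ crosses the ray $r_x$, with $\epsilon_p=+1$ if it crosses from left to right and $-1$ otherwise.
- $Q_x$ is the set of times $q$ at which $a$ crosses the gate $g_x$, with $\epsilon_q=+1$ if it crosses upwards and $-1$ otherwise.

Put $e(a)=\sum_{c\in\mathcal C}\sum_{p\in P_c}\epsilon_p$. We claim that the components of $T(a)$ in $|A|\otimes A$ and $A\otimes|A|$ are
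$$
\begin{aligned}
T_r(a)&=\sum_x\sum_{\substack{p\in P_x,\ q\in Q_x\\ p<q}}\epsilon_p\epsilon_q\,|a_{pq}|\otimes a_{0p}a_{q1}\;-\;e(a)\,\mathbf 1\otimes a,\\
T_l(a)&=\sum_x\sum_{\substack{p\in P_x,\ q\in Q_x\\ q<p}}\epsilon_p\epsilon_q\,a_{0q}a_{p1}\otimes|a_{qp}|\;+\;e(a)\,a\otimes\mathbf 1,
\end{aligned}\tag{6}
$$
where $x$ runs over all letters.

The path $a$ meets a generator $c$ only on its two rays. Sliding the ends of $a$ to the points $\bullet$ adds no crossings with $c$, so (1) gives
$$\kappa(a,c)=K_c\,c-c\,K_{c^{-1}},\qquad K_x=\sum_{p\in P_x}\epsilon_p\,a_{p1}\otimes a_{0p}.$$
For $\Theta=\kappa(a,\cdot)$, the Leibniz rule now yields
$$L_\Theta\theta_c=d(\Theta(c))\,c^{-1}-\theta_c\,\Theta(c)\,c^{-1}=dK_c-c\,(dK_{c^{-1}})\,c^{-1}-\theta_cK_c+K_c\theta_c .$$
We have $\operatorname{tr}_c(-c\,\xi\,c^{-1})=\operatorname{tr}_{c^{-1}}(\xi)$ for all $\xi$: after substituting $\theta_{c^{-1}}=-c^{-1}\theta_cc$, the factors $c^{\pm1}$ cancel in pairs. Since $a_{0p}a_{p1}=a$, formula (5) becomes
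$$T(a)=\sum_x\operatorname{tr}_x(dK_x)-e(a)\,(\mathbf 1\otimes a-a\otimes\mathbf 1).\tag{7}$$
By (4) and the Leibniz rule, the component of $d(a_{st})$ in $A\theta_xA$ is
$$\sum_{q\in Q_x,\ s<q<t}\epsilon_q\,a_{sq}\,\theta_x\,a_{qt}.\tag{8}$$
Substituting this for $d(a_{p1})$ and $d(a_{0p})$ in (7) gives (6).

Reversing $a$ reverses time and negates every $\epsilon_p$ and $\epsilon_q$. So (6) shows that $T_l(a)=\iota\,T_r(a^{-1})$. In view of (3) and $\chi(a^{-1})=-\chi(a)$, it remains to prove
$$T_r(a)=\mu_r(a)-\chi(a)\,\mathbf 1\otimes a.\tag{9}$$

### Step 2. For a suitable drawing, the pairs count self-intersections

Both sides of (9) vanish on an identity, since a small embedded arc from $\bullet_v$ to $*_v$ has rotation number $-\frac12$. So let $a=x_1\cdots x_m$ be a word in the letters, with $m\ge1$. Fix a small $\varepsilon>0$ and use the following rule.

> Draw $x_j$ as a *strand* $s_j$ through its band, on the traveller's right of the core and at distance $\varepsilon/j$ from it.

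Thus $s_j$ starts just to the right of the point $x_j$ and ends just to the left of the point $x_j^{-1}$. For example, if $x_1=x_5=x$ and $x_3=x^{-1}$, the gate $g_x$ looks like this:

```
          s3    core  s5          s1
          v      :    ^           ^
    ------+------x----+-----------+------   gate g_x
                 :
                 :  ray r_x
    _____•___o___*_______________________   boundary
```

The strands are disjoint, and they have the following property:

> **(★)** Between an end of $s_j$ and the midpoint of its gate there lie only ends of strands $s_k$ with $k>j$.

Join the strands by embedded *chords* $\sigma_i$ in the rectangles, in general position, to form the smooth path
$$a=\sigma_0\,s_1\,\sigma_1\cdots s_m\,\sigma_m .$$
The chord $\sigma_0$ climbs from $\bullet$. The chord $\sigma_m$ descends to the midpoint $\circ$ of the terminal base arc. The other chords are U-shaped. Step 1 applies to this path. So does (2), because sliding its end from $\circ$ to $*$ changes neither its self-intersections nor its rotation number.

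Write a dot for the algebraic intersection number, and put
$$R_{ij}=|x_{i+1}\cdots x_j|\otimes x_1\cdots x_i\,x_{j+1}\cdots x_m,\qquad R_{ii}=\mathbf 1\otimes a.$$
All self-intersections are crossings of two different chords, so
$$\mu_r(a)=\sum_{i<j}(\sigma_i\cdot\sigma_j)\,R_{ij}+\bigl(\operatorname{rot}(a)+\tfrac12\bigr)\,\mathbf 1\otimes a.\tag{10}$$

Now take a pair $p<q$ in (6). The time $p$ is interior to some chord $\sigma_i$, and $q$ is an end of exactly one chord $\sigma_j$, with $j\ge i$. The pair contributes $\epsilon_p\epsilon_qR_{ij}$.

Fix $i<j$. The chord $\sigma_j$ enters its rectangle through $g_{x_j^{-1}}$ and, if $j<m$, leaves it through $g_{x_{j+1}}$. So the pairs belonging to $(i,j)$ have total coefficient
$$\sigma_i\cdot r_{x_{j+1}}-\sigma_i\cdot r_{x_j^{-1}},\tag{11}$$
where the first term is omitted if $j=m$.

*This number equals $\sigma_i\cdot\sigma_j$.* To see this, slide the ends of $\sigma_j$ along the boundary of the rectangle to the midpoints of their gates; if $j=m$, slide $\circ$ to $*$. The chord $\sigma_j$ touches only strands of index at least $j$, while $\sigma_i$ touches only strands of index at most $j$. By (★), the sliding passes no end of $\sigma_i$, so it preserves the intersection number. The resulting arc is homotopic in the rectangle, with fixed ends, to the path that descends $r_{x_j^{-1}}$ and then, if $j<m$, climbs $r_{x_{j+1}}$. The intersection number of $\sigma_i$ with that path is (11).

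If $j=i$, then $q$ must be the terminal end of $\sigma_i$, and $i<m$. Altogether,
$$T_r(a)=\sum_{i<j}(\sigma_i\cdot\sigma_j)\,R_{ij}+\Bigl(\sum_{i=0}^{m-1}\sigma_i\cdot r_{x_{i+1}}-e(a)\Bigr)\,\mathbf 1\otimes a.\tag{12}$$

### Step 3. The remaining terms give the rotation number

For $i<m$, the chord $\sigma_i$ ends just to the right of $r_{x_{i+1}}$. By (★), it does not start between that ray and its own end.

If $0<i<m$, it follows that $\sigma_i\cdot r_{x_{i+1}}$ is $1$ when $\sigma_i$ runs from left to right and $0$ otherwise. In these two cases $\operatorname{rot}(\sigma_i)$ is $\frac12$ and $-\frac12$ respectively. Also $\sigma_0\cdot r_{x_1}=1$ and $\operatorname{rot}(\sigma_0)=\operatorname{rot}(\sigma_m)=0$. Therefore
$$\sum_{i=0}^{m-1}\sigma_i\cdot r_{x_{i+1}}=\sum_{i=0}^m\operatorname{rot}(\sigma_i)+\frac{m+1}2.\tag{13}$$

A chord from $y$ to $z$ contributes $N(z)-N(y)$ to $e(a)$. Here we put $N(\bullet)=N(\circ)=0$, as these points lie to the left of all rays. Regrouping by strands gives
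$$-e(a)=\sum_{j=1}^m\bigl(N(\text{end of }s_j)-N(\text{start of }s_j)\bigr).$$
The $j$-th term is $N(c^{-1})-N(c)-1$ if $x_j=c\in\mathcal C$, and it is $N(c)-N(c^{-1})$ if $x_j=c^{-1}$. With $\rho(c^{-1}):=-\rho(c)$, it equals $\rho(x_j)-\frac12$ in both cases.

The strand $s_j$ is parallel to the core, and rays have rotation number zero. So $\rho(x_j)=\operatorname{rot}(s_j)-\chi(x_j)$, and
$$-e(a)=\sum_{j=1}^m\operatorname{rot}(s_j)-\chi(a)-\frac m2.\tag{14}$$

Adding (13) and (14), the coefficient in parentheses in (12) is $\operatorname{rot}(a)+\frac12-\chi(a)$. Comparison with (10) proves (9), and hence the theorem. ∎
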